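\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\C{\mathcal C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{CB}{Corollary \ref{C:Bound}}
\newtheorem*{TM}{Theorem \ref{T:Main}}
\newtheorem*{TG}{Theorem \ref{T:Gap}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}{Question}

\begin{document}

\title{Minimal genus multisections of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Aribi--Courte--Golla--Moussard extended Heegaard splittings and trisections to dimension $m$ using $m-1$ pieces, whose partial intersections are 1-handlebodies and whose total intersection is a surface. We prove that the genus of this surface is at least $\frac12\sum_k\binom{m-2}{k-1}\beta_k$, where the $\beta_k$ are the Betti numbers, and we attain this bound for every connected sum of products of two spheres. In particular, the multisection genus of $S^p\times S^q$ is $\binom{p+q-2}{p-1}$. We also classify, for every $m\geq6$, the PL $m$-manifolds of multisection genus less than $m-2$.
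\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting cuts a closed 3-manifold\footnote{Manifolds are PL, compact and orientable; closed manifolds are connected. We write $\cong$ for PL homeomorphism and refer to \cite{rs} for background. An {\bf $h$-handlebody} is a connected manifold built from handles of index at most $h$. The {\bf genus} of a 1-handlebody is the rank of its fundamental group.} into two 1-handlebodies which meet in a surface, and a trisection \cite{gk} does the same for a 4-manifold with three pieces. There are two ways to continue. In that of Rubinstein--Tillmann \cite{rt}, which Kindred \cite{k} carried out explicitly for odd-dimensional tori, the central intersection has about half the dimension of the manifold. This paper concerns the other, due to Ben Aribi--Courte--Golla--Moussard \cite{bcgm}, in which the central intersection remains a surface.

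\begin{definition}\label{D:Multi}
Let $M$ be a closed manifold of dimension $m\geq3$, and let $\C=\{0,\dots,m-2\}$ be a set of {\it colors}. A {\bf multisection} of $M$ is a decomposition $M=\bigcup_{i\in\C}X_i$ such that, for each nonempty $I\subset\C$:
\begin{itemize}
\item $X_I=\bigcap_{i\in I}X_i$ is a submanifold of dimension $m+1-|I|$, with boundary $\bigcup_{j\notin I}X_{I\cup\{j\}}$;\footnote{It follows, by coning over links, that near a point lying in exactly the pieces indexed by $I$, the decomposition is modeled on $\{y\in[0,\infty)^I:\min_i y_i=0\}\times\R^{m+1-|I|}$, with $X_i=\{y_i=0\}$.}
\item $X_I$ is a 1-handlebody if $I\neq\C$, and $X_\C$ is a connected surface.
\end{itemize}
The {\bf genus} of the multisection is that of $X_\C$. The {\bf multisection genus} $g(M)$ is the least genus of a multisection of $M$.
\end{definition}

Existence was proven for smooth 5-manifolds in \cite{bcgm}, for surface bundles and certain bundles over the circle by Moussard \cite{mou}, and recently for smooth manifolds of every dimension by Courte--Moussard--Ren--Zhou \cite{cmrz}. With existence settled, the basic invariant to understand is $g(M)$.

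\begin{question}\label{Q:1}
How small can $g(M)$ be, given the Betti numbers of $M$? In particular, what is $g(S^p\times S^q)$?
\end{question}

\begin{question}\label{Q:2}
Which manifolds have small multisection genus?
\end{question}

The sharp bound in Question \ref{Q:1} is $\beta_1$ in dimension three and $\beta_1+\beta_2$ in dimension four; see Chu--Tillmann \cite{ct}. Regarding Question \ref{Q:2}, genus two was classified in dimension four by Meier--Zupan \cite{mz}, and genus at most one is treated in all dimensions in \cite{bcgm}. To our knowledge, no sharp bound was known for general $m$, and the known multisections of $S^p\times S^q$ with the genus given below all have $\min\{p,q\}\leq2$ \cite{bcgm,mou}. We will prove:

\begin{CB}
If $\beta_k$ denotes the $k$th Betti number of a closed $m$-manifold $M$ over any field, then
\begin{equation}\label{E:Bound}
g(M)\geq\frac12\sum_{k=1}^{m-1}\binom{m-2}{k-1}\beta_k.
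\end{equation}
\end{CB}

\begin{TM}
For all $p,q\geq1$ with $p+q\geq3$,
\[g(S^p\times S^q)=\binom{p+q-2}{p-1}.\]
More generally, equality holds in (\ref{E:Bound}) for every connected sum of products of two spheres.
\end{TM}

These connected sums realize every possible sequence of Betti numbers, except those with $4\mid m$ and $\beta_{m/2}$ odd. Apart from that case, which we leave open, this answers Question \ref{Q:1}. The next result answers Question \ref{Q:2} up to the genus of $S^2\times S^{m-2}$.

\begin{TG}
Let $M$ be a closed manifold of dimension $m\geq6$ with $g(M)<m-2$. Then $M\cong\#^{g(M)}(S^1\times S^{m-1})$.
\end{TG}

The method comes from \cite{k}. Kindred divides a product according to the sorted order of its coordinates, so that every $X_I$ is a union of explicit blocks, and he arranges the blocks in reflected Gray code order to control the indices of the handles \cite[\textsection7.1]{k}. We sort coordinates on a product of two simplices. The resulting pieces of $S^p\times S^q$ meet in the right number of tori, but the tori are disjoint, and some blocks have 2-handles. To repair both defects without raising the genus, we make the Gray code geometric: it becomes the order of the layers when the product of simplices is folded up. The lower bound also begins with an argument of Kindred's, which turns a handle decomposition upside down \cite[\textsection2]{k}.

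Two other precedents deserve mention. The bound (\ref{E:Bound}) parallels the Novik--Swartz inequalities for simplicial posets \cite{ns}, which Murai showed to be sharp for products of spheres \cite{mur}. Our central surface, with one handle for each shuffle, was suggested by the shuffle formula for Samelson products in simplicial groups \cite{cur}. The proofs use neither.

The paper is arranged as follows.
\begin{itemize}
\item \textsection\ref{S:General} gives an exact formula for the genus of every $X_I$, and deduces (\ref{E:Bound}).
\item \textsection\ref{S:Examples} previews the construction for $S^2\times S^2$ and $S^3\times S^3$.
\item \textsection\ref{S:Blocks} cuts $S^p\times S^q$ into blocks, and \textsection\ref{S:Fold} constructs the folding.
\item \textsection\ref{S:Main} assembles the multisection and proves Theorem \ref{T:Main}.
\item \textsection\ref{S:Gap} proves Theorem \ref{T:Gap}.
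\end{itemize}

\section{Multisections and their genus}\label{S:General}

Call a $(d-1)$-ball in the boundary of a $d$-manifold a {\bf face}. We use three standard facts \cite[Ch.~3]{rs}. The closure of the complement of a face in the boundary of a ball is a face. Attaching a ball along a common face does not change a manifold. Neither does removing a codimension-zero ball $K$ which meets the boundary in a face of $K$.

\subsection{Simple examples}

\begin{example}\label{Ex:Sphere}
Consider the $m$-ball
\[A=\{y\in[0,1]^\C:\min_iy_i=0\}\times[-2,2]^2,\qquad A_i=A\cap\{y_i=0\}.\]
Each $A_I=\bigcap_{i\in I}A_i$ is a cube. If $I\neq\C$, then $A_I\cap\partial A$ is a face of $A_I$, namely the union of all its facets except the $\{y_j=0\}$, $j\notin I$. Attach a cone to $\partial A$, and attach to each $A_i$ the cone on $A_i\cap\partial A$. This gives a genus zero multisection $\widehat A=\bigcup_i\widehat A_i$ of $S^m$.
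\end{example}

\begin{example}\label{Ex:Sum}
In any multisection, a point of the central surface has a neighborhood isomorphic to $A$. Removing such neighborhoods from two multisected manifolds and gluing gives a multisection of their connected sum, in which the handlebodies are boundary connected sums and the genera add \cite{bcgm}.
\end{example}

\subsection{General properties}

Fix a multisection of $M$, and write $M_J=\bigcup_{j\in J}X_j$ and $J^c=\C\setminus J$. By the local model, $M_J$ and $M_{J^c}$ are manifolds which meet along their common boundary.

\begin{prop}\label{P:Handles}
If $\varnothing\neq J\subsetneq\C$, then $M_J$ is a $|J|$-handlebody, and the pair $(M,M_J)$ is $|J|$-connected.
\end{prop}

\begin{proof}
Gluing two $h$-handlebodies along an $h$-handlebody $P$ in their boundaries gives an $(h+1)$-handlebody, because each $i$-handle of $P$ contributes an $(i+1)$-handle of a bicollar of $P$; see \cite[\textsection2.2]{k}.

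Put $X_\varnothing=M$. We show that $X_I\cap M_J$ is a $|J|$-handlebody whenever $I,J$ are disjoint, $J\neq\varnothing$, and $I\cup J\neq\C$. For $|J|=1$ this is part of Definition \ref{D:Multi}. For the induction step, $X_I\cap M_{J\cup\{j\}}$ is obtained by gluing $X_I\cap M_J$ to $X_{I\cup\{j\}}$ along $X_{I\cup\{j\}}\cap M_J$.

In particular, $M_{J^c}$ has handles of index at most $m-1-|J|$. Dually, $M$ is obtained from $M_J$ by attaching handles of index at least $|J|+1$.
\end{proof}

\subsection{The genus formula}

Fix a field $\F$, and let $\beta_k=\dim H_k(M;\F)$. For $\varnothing\neq J\subsetneq\C$, define the {\bf excess}
\[e_J=\dim H_{|J|}(M_J;\F)-\beta_{|J|}.\]
Proposition \ref{P:Handles} implies that $e_J\geq0$ and that
\begin{equation}\label{E:Chi}
\chi(M_J)=1+\sum_{k=1}^{|J|}(-1)^k\beta_k+(-1)^{|J|}e_J.
\end{equation}

\begin{theorem}\label{T:Formula}
In a multisection of genus $g$, we have $e_J=e_{J^c}$ for all $J$, and
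\begin{align}
\operatorname{genus}(X_I)&=\sum_{k=1}^{|I|}\binom{|I|-1}{k-1}\beta_k+\sum_{\varnothing\neq J\subset I}e_J\qquad(\varnothing\neq I\subsetneq\C),\label{E:GenusI}\\
2g&=\sum_{k=1}^{m-1}\binom{m-2}{k-1}\beta_k+\sum_{\varnothing\neq J\subsetneq\C}e_J.\label{E:Genus}
\end{align}
\end{theorem}

\begin{proof}
Let $s=|J|$. By Proposition \ref{P:Handles}, there is an exact sequence
\[0\to H_{s+1}(M)\to H_{s+1}(M,M_J)\to H_s(M_J)\to H_s(M)\to0.\]
By duality, its second term has dimension $\beta_{m-1-s}+e_{J^c}=\beta_{s+1}+e_{J^c}$. Hence $e_J=e_{J^c}$.

Equation (\ref{E:Chi}) also holds for $J=\C$ if we put $e_\C=-1$. For any $I$ with $|I|=\ell\geq1$, inclusion--exclusion gives
\[\chi(X_I)=\sum_{\varnothing\neq J\subset I}(-1)^{|J|-1}\chi(M_J)
=1-\sum_{k=1}^\ell\beta_k\sum_{s=k}^\ell(-1)^{s-k}\binom\ell s-\sum_{\varnothing\neq J\subset I}e_J.\]
By Pascal's rule, the inner sum telescopes to $\binom{\ell-1}{k-1}$. Finally, $1-\chi(X_I)$ is the genus of $X_I$ when $I\neq\C$, and is $2g-1$ when $I=\C$.
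\end{proof}

\begin{cor}\label{C:Bound}
Every closed $m$-manifold satisfies (\ref{E:Bound}). In a multisection attaining this bound, every excess vanishes, so every $X_I$ has the least possible genus.
\end{cor}

\section{Motivating examples}\label{S:Examples}

The sphere $S^p=\partial(\Delta^{p-1}\times D^2)$ projects to the simplex $\Delta^{p-1}$, with circle fibers over the interior. Thus $S^p\times S^q$ projects to $Z=\Delta^{p-1}\times\Delta^{q-1}$, with fibers $\mu\times\lambda\cong T^2$ over the interior. The circle $\mu$ bounds over $\partial\Delta^{p-1}\times\Delta^{q-1}$, and $\lambda$ bounds over $\Delta^{p-1}\times\partial\Delta^{q-1}$.

\subsection{The case $S^2\times S^2$}

Here $Z$ is a square. Cut it along a diagonal, give the ends of the diagonal colors 0 and 2, and give the other two corners color 1. Color each triangle by dividing it into three regions, one at each vertex, and pull the coloring back to $S^2\times S^2$. The three pieces meet in two disjoint tori, one over the center of each triangle. This is not a trisection: the central surface is disconnected, and the intersection of pieces 0 and 2 has a component $T^2\times[0,1]$ lying across the diagonal.

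Now fold the square along the diagonal. The folded square can be placed in the genus zero trisection of $S^4$ so that colors match. Taking the connected sum along thickenings of the two squares joins both tori to a sphere, and it drills an arc out of $T^2\times[0,1]$. The result is a trisection of genus two.

\subsection{The case $S^3\times S^3$}

Here $Z=\Delta^2\times\Delta^2$ is cut into six 4-simplices, indexed by the words with two 0s and two 1s. Each supplies a torus. Table \ref{Tab} describes the 3-dimensional intersections $X_{\C\setminus\{r\}}$. An entry $\mu$ or $\lambda$ names a curve on that torus which bounds a disk. A number names another torus, to which it is joined by a copy of $T^2\times[0,1]$.

\begin{table}[h]
\begin{tabular}{||c|cccccc||}
\hline
torus&1&2&3&4&5&6\\
word&0011&0101&0110&1010&1001&1100\\
parities&001&011&010&110&111&100\\
\hline
$r=0$&$\lambda$&$\lambda$&$\lambda$&$\mu$&$\mu$&$\mu$\\
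$r=1$&$\lambda$&5&4&3&2&$\mu$\\
$r=2$&2&1&$\mu$&6&$\lambda$&4\\
$r=3$&$\mu$&3&2&5&4&$\lambda$\\
$r=4$&$\mu$&$\mu$&$\lambda$&$\lambda$&$\mu$&$\lambda$\\
\hline
\end{tabular}
\medskip
\caption{The genus six multisection of $S^3\times S^3$. The parities are those of the first three partial sums of the word.}\label{Tab}
\end{table}

The parities appear in reflected Gray code order. In this order, the pairs in each row can be joined by disjoint arcs in a half-plane, which is what makes the folding possible.

\section{Building blocks}\label{S:Blocks}

\begin{notation}
In \textsection\textsection\ref{S:Blocks}--\ref{S:Main}, let $m=p+q\geq3$, $a=p-1$, $b=q-1$, and $N=a+b$. Thus $\C=\{0,\dots,N\}$.
\end{notation}

\subsection{Blocks in a product of simplices}

Write $\Delta^a=\{0\leq x_1\leq\cdots\leq x_a\leq1\}$, and likewise $\Delta^b$. Sorting the $N$ coordinates of $Z=\Delta^a\times\Delta^b$ into a single list gives the {\it staircase triangulation} of $Z$. Its vertices are the pairs $(i,j)$ with $0\leq i\leq a$ and $0\leq j\leq b$, and its simplices are the chains in the product order. There are $\binom Na$ simplices of dimension $N$.

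A simplex lies in $\partial\Delta^a\times\Delta^b$ exactly when it omits some value of $i$, and in $\Delta^a\times\partial\Delta^b$ exactly when it omits some value of $j$. Call it {\bf full} if it omits neither. Thus the interior of $Z$ is the union of the relative interiors of the full simplices.

Give $(i,j)$ the color $i+j$. The vertices of any simplex have distinct colors. Say that a point of a simplex {\it has color $r$} if its barycentric coordinate at a vertex of color $r$ is maximal. The points having every color in $I$ then form the disjoint union of the dual blocks $Z_\tau$, over the simplices $\tau$ whose set of colors is $I$.

Each such $Z_\tau$ is a ball of dimension $N+1-|I|$. Let $\dot Z_\tau$ be the set of its points having a color outside $I$. If $\tau$ is full, then $Z_\tau$ misses $\partial Z$ and $\dot Z_\tau=\partial Z_\tau$. Otherwise, $\dot Z_\tau$ and $Z_\tau\cap\partial Z$ are complementary faces of $Z_\tau$.

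Let $Z'$ be the closure of the complement of the second derived neighborhood of $\partial Z$. It is an $N$-ball in the interior of $Z$. Put $Z'_\tau=Z'\cap Z_\tau$.

\begin{lemma}\label{L:Shrink}
If $\tau$ is full, then $Z'_\tau=Z_\tau$. Otherwise, $Z'_\tau$ is a ball, and $Z'\cap\dot Z_\tau$ is a face of it.
\end{lemma}

\begin{proof}
Since $Z_\tau$ is a subcomplex of the first derived subdivision, the neighborhood of $\partial Z$ meets it in a regular neighborhood $R$ of $Z_\tau\cap\partial Z$. If $\tau$ is full, then $R$ is empty. Otherwise, $R$ is a ball meeting $\partial Z_\tau$ in a face. Removing it leaves a ball $Z'_\tau$ in which $R\cap Z'_\tau$ is a face, and the complementary face is $Z'\cap\dot Z_\tau$.
\end{proof}

\subsection{Blocks in a product of spheres}

Let
\[Y=\partial(\Delta^a\times D^2)\times\partial(\Delta^b\times D^2)\cong S^p\times S^q,\]
let $\pi:Y\to Z$ be the projection, and put $Y_\tau=\pi^{-1}(Z_\tau)$. Color $Y$ by pulling back the coloring of $Z$. Over the interior of $Z$, the map $\pi$ is the projection from a product with $T^2=\partial D^2\times\partial D^2$.

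\begin{lemma}\label{L:Blocks}
If $\tau$ has colors $I$, then $Y_\tau$ is a manifold of dimension $m+1-|I|$ with boundary $\pi^{-1}(\dot Z_\tau)$. If $\tau$ is full, then $Y_\tau=Z_\tau\times T^2$. Otherwise, $Y_\tau$ is a 1-handlebody.
\end{lemma}

\begin{proof}
Take $D^2$ to be a square. Then $Y$ is a union of products of simplices of $Z$ with cells of $D^2\times D^2$. Triangulating these without new vertices makes $\pi$ simplicial. For a simplicial map from a closed $m$-manifold, the preimage of the block dual to a $d$-simplex $\tau$ in the image is an $(m-d)$-manifold bounded by the preimage of $\dot Z_\tau$, and it collapses to the fiber over the barycenter of $\tau$ \cite[\textsection5]{coh}.

If $\tau$ is not full, then this fiber is $D^2\times S^1$, $S^1\times D^2$, or $D^2\times D^2$. So $Y_\tau$ collapses to a circle or a point, and is a 1-handlebody. The statement for full $\tau$ holds because $Z_\tau$ then misses $\partial Z$.
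\end{proof}

\section{Folding}\label{S:Fold}

We now embed a thickening of $Z'$ in the ball $A$ of Example \ref{Ex:Sphere}, preserving colors. The first step records parities, and the second stacks them in Gray code order.

\begin{lemma}\label{L:Parity}
There is a PL embedding $\phi=(\phi_0,\dots,\phi_N):Z'\to\partial[-1,1]^{\C}$ such that $z$ has color $r$ if and only if $|\phi_r(z)|=1$.
\end{lemma}

\begin{proof}
Let $O$ be the boundary of the cross-polytope with vertices $\pm v_0,\dots,\pm v_N$, and give $\pm v_r$ the color $r$. The rule $(i,j)\mapsto(-1)^iv_{i+j}$ defines a simplicial map $Z\to O$. It is injective on each simplex, and it preserves the colors of points.

Distinct full simplices have distinct images. Indeed, the image records the values of $i+j$ along the chain, together with the parity of each $i$. Along a full chain, $i$ starts at 0 and increases by 0 or 1 at each step, so the parities determine the values of $i$, and hence the chain. The map is therefore injective on the interior of $Z$, which contains $Z'$.

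Finally, the barycentric subdivisions of $O$ and of the boundary of the dual cube are isomorphic, and this isomorphism takes the block dual to $\pm v_r$ to the facet on which the $r$th coordinate is $\pm1$.
\end{proof}

\begin{lemma}\label{L:Gray}
There is a PL embedding
\[\Gamma:[-1,1]^\C\times[-1,1]\to[0,1)^\C\times(-1,1),\qquad(u,s)\mapsto(y,t),\]
such that $y_r=0$ if and only if $|u_r|=1$.
\end{lemma}

\begin{proof}
Choose a PL embedding $\gamma:[-1,1]^2\to[0,1)\times(-1,1)$ of a U-shaped strip, so that the first coordinate of $\gamma(u,s)$ vanishes exactly when $|u|=1$. Put $s_{N+1}=s$. For $r=N,\dots,0$, define $(y_r,s_r)=\gamma(u_r,s_{r+1})$, and put $t=s_0$. Each step is the product of $\gamma$ with an identity map, so the composite is a PL embedding.
\end{proof}

The two ends of the strip traverse the $t$-axis in opposite directions. Hence $\Gamma$ places the vertices of the cube along that axis in reflected Gray code order, as in Table \ref{Tab}.

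Let $E=[-1,1]^2$ and $E^+=[-1,1]\times[-1,2]$. Define a PL embedding
\[\iota:Z'\times E^+\to A,\qquad\iota(z,s,s')=\bigl(\Gamma(\phi(z),s),\,s'\bigr).\]
Lemmas \ref{L:Parity} and \ref{L:Gray} give:
\begin{equation}\label{E:Iota}
\iota(z,s,s')\in A_r\iff z\text{ has color }r,\qquad\iota(z,s,s')\in\partial A\iff s'=2.
\end{equation}

\section{General construction}\label{S:Main}

\subsection{The decomposition}

Identify $E$ with a disk in $T^2$. Then $K=Z'\times E$ is an $m$-ball in $Y$, and $\iota(K)$ is an $m$-ball in the sphere $\widehat A$. Glue along $\iota|_{\partial K}$ to form
\[M=\bigl(Y\setminus\operatorname{int}K\bigr)\cup\bigl(\widehat A\setminus\operatorname{int}\iota(K)\bigr)\cong Y\#S^m\cong S^p\times S^q.\]
By (\ref{E:Iota}), the two colorings agree along $\partial K$. Let $X_r$ be the set of points of $M$ having color $r$.

\subsection{Properties of the intersections}

\begin{prop}\label{P:XI}
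If $\varnothing\neq I\subsetneq\C$, then $X_I$ is a 1-handlebody of dimension $m+1-|I|$, with boundary $\bigcup_{j\notin I}X_{I\cup\{j\}}$.
\end{prop}

\begin{proof}
Let $X_I^\circ$ be the part of $X_I$ obtained by using $A$ in place of $\widehat A$. To recover $X_I$ from $X_I^\circ$, we attach a ball along the face $A_I\cap\partial A$. So it suffices to study $X_I^\circ$.

Let $\tau$ range over the simplices of $Z$ with colors $I$, and put
\[L_\tau=\begin{cases}\iota(Z_\tau\times E^+)&\tau\text{ full},\\ \iota(Z'_\tau\times E)&\text{otherwise.}\end{cases}\]
By Lemma \ref{L:Shrink}, these are disjoint codimension-zero balls in the cube $A_I$. We check that each meets $\partial A_I$ in a face, using (\ref{E:Iota}). Let $F_\tau$ denote the complementary face of $L_\tau$. We also identify the piece $H_\tau$ which takes the place of $L_\tau$ in $X_I^\circ$.

\underline{Case 1:} $\tau$ is not full. Then $L_\tau\cap\partial A_I$ is the image of $(Z'\cap\dot Z_\tau)\times E$, which is a face by Lemma \ref{L:Shrink}. By Lemma \ref{L:Blocks}, the ball $Z'_\tau\times E\subset Y_\tau$ meets $\partial Y_\tau$ in this same face. Removing that ball from $Y_\tau$ leaves a 1-handlebody $H_\tau\cong Y_\tau$, which has a face identified with $F_\tau$.

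\underline{Case 2:} $\tau$ is full. Let $U\subset\partial E^+$ be the arc formed by the three sides other than $s'=2$. Then $L_\tau\cap\partial A_I$ is the face complementary to $F_\tau=\iota(Z_\tau\times U)$. The part of $X_I^\circ$ coming from $Y_\tau$, together with the part that lies in $L_\tau$, is
\[H_\tau=Z_\tau\times T',\qquad T'=(T^2\setminus\operatorname{int}E)\cup\bigl([-1,1]\times[1,2]\bigr).\]
Here $T'$ is a torus with one hole and $U\subset\partial T'$. Thus $H_\tau$ is a 1-handlebody of genus two, and $F_\tau$ is one of its faces.

It follows that the closure $B$ of $A_I\setminus\bigcup_\tau L_\tau$ is a ball, and that the $F_\tau$ are disjoint faces of $B$. We obtain $X_I^\circ$ by attaching each $H_\tau$ to $B$ along $F_\tau$. So $X_I^\circ$ is a boundary connected sum of 1-handlebodies, and $X_I$ is a 1-handlebody.

Finally, $\partial X_I$ consists of the points of $\partial\widehat A_I$ and of the $\partial Y_\tau$ which remain in $M$. By Example \ref{Ex:Sphere} and Lemma \ref{L:Blocks}, these are the points of $X_I$ having a color outside $I$.
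\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{T:Main}
For all $p,q\geq1$ with $p+q\geq3$, we have $g(S^p\times S^q)=\binom{p+q-2}{p-1}$. More generally, equality holds in (\ref{E:Bound}) for every connected sum of products of two spheres.
\end{theorem}

\begin{proof}
The simplices having every color are the $\binom Na$ simplices of dimension $N$. Each is full, and its dual block is a point. So $X_\C$ is obtained from the 2-sphere $\widehat A_\C$ by replacing $\binom Na$ disjoint disks with copies of $T^2\setminus\operatorname{int}E$. Together with Proposition \ref{P:XI}, this shows that $M=\bigcup_rX_r$ is a multisection of genus $\binom Na=\binom{p+q-2}{p-1}$.

For $S^p\times S^q$, the right side of (\ref{E:Bound}) is $\frac12\left(\binom Na+\binom Nb\right)=\binom Na$, so this genus is minimal. The right side of (\ref{E:Bound}) is additive under connected sum, so Example \ref{Ex:Sum} gives the general statement.
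\end{proof}

As a check, $\binom{|I|-1}{a}$ chains with colors $I$ take every value of $i$, and $\binom{|I|-1}{b}$ take every value of $j$. The proof of Proposition \ref{P:XI} shows that the genus of $X_I$ is the sum of these two numbers, in agreement with (\ref{E:GenusI}).

\section{Manifolds of small genus}\label{S:Gap}

In this section we combine Theorem \ref{T:Formula} with three published results. Finitely generated projective modules over the integral group ring of a free group are free \cite{bass}. The Whitehead group of a free group vanishes \cite{sta}. Every PL self-homeomorphism of the boundary of an orientable 1-handlebody of dimension at least four extends over the handlebody \cite{ch}.

\begin{theorem}\label{T:Gap}
Let $M$ be a closed manifold of dimension $m\geq6$ with $g(M)<m-2$. Then $M\cong\#^{g(M)}(S^1\times S^{m-1})$.
\end{theorem}

\begin{proof}
Fix a multisection of genus $g\leq m-3$. Take $\F=\mathbb Q$, and let $r=\beta_1$.

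\underline{Step 1:} {\it Most excesses vanish.} Let $2\leq k\leq m-2$. If $2k\neq m$, then (\ref{E:Bound}) and duality give $g\geq\binom{m-2}{k-1}\beta_k\geq(m-2)\beta_k$, so $\beta_k=0$. If $2k=m\geq8$, then $\binom{m-2}{k-1}>2(m-3)$, so again $\beta_k=0$. If $2k=m=6$, then (\ref{E:Bound}) gives $\beta_3\leq1$, and $\beta_3$ is even, so it vanishes.

Now (\ref{E:Genus}) reads $2g=2r+\sum_Je_J$. Since $e_J=e_{J^c}$, at most $m-3$ of the pairs $\{J,J^c\}$ have positive excess. For each $1\leq s\leq m-2$, at least $m-1$ pairs contain a set of size $s$. Hence at least two sets of each such size have excess zero.

\underline{Step 2:} {\it The group $G=\pi_1(M)$ is free of rank $r$.} Let $j$ be any color with $e_{\{j\}}=0$. The $m-2$ sets $\{i,j\}$, $i\neq j$, lie in distinct pairs, so $e_{\{i,j\}}=0$ for some $i$. By (\ref{E:GenusI}), $X_j$ has genus $r$, while $X_i$ and $X_i\cap X_j$ both have genus $r+e_{\{i\}}$.

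The sets $X_i\cap X_l$, $l\neq i$, multisect $\partial X_i$. By Proposition \ref{P:Handles}, $\pi_1(X_i\cap X_j)$ therefore surjects onto $\pi_1(\partial X_i)=\pi_1(X_i)$. A surjection between free groups of the same finite rank is an isomorphism. Van Kampen's theorem and Proposition \ref{P:Handles} now show that the inclusions induce isomorphisms
\[\pi_1(X_j)\to\pi_1(X_i\cup X_j)\to G.\]

\underline{Step 3:} {\it The universal cover $\widetilde M$ is $(m-2)$-connected.} Let $2\leq s\leq m-2$, and assume inductively that $\widetilde M$ is $(s-1)$-connected. Choose $J$ with $|J|=s$ and $e_J=0$. By Proposition \ref{P:Handles}, $M_J$ is homotopy equivalent to a finite complex of dimension at most $s$ with fundamental group $G$. Its universal cover $\widetilde M_J$ is $(s-1)$-connected, and $P=H_s(\widetilde M_J;\Z)$ surjects onto $H_s(\widetilde M;\Z)$. Cellular chains give an exact sequence of $\Z G$-modules
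\[0\to P\to C_s\to\cdots\to C_0\to\Z\to0,\]
with each $C_k$ finitely generated and free. Compare this with the resolution $0\to(\Z G)^r\to\Z G\to\Z\to0$. By Schanuel's lemma, $P$ is stably free, hence free, and its rank is $(-1)^s\bigl(\chi(M_J)-(1-r)\bigr)$. By (\ref{E:Chi}), this rank is $e_J=0$. Thus $H_s(\widetilde M;\Z)=0$.

\underline{Step 4:} {\it $M$ is a union of two 1-handlebodies.} By Step 1, two of the pieces $X_j$ have $e_{\{j\}}=0$. Let $V_0,V_1$ be regular neighborhoods of spines in their interiors, and let $W$ be the closure of $M\setminus(V_0\cup V_1)$. By Step 2 and general position, the inclusions of $V_i$, $\partial V_i$ and $W$ into $M$ induce isomorphisms on fundamental groups.

Use coefficients in $\Z G$. By Step 3, $H_k(M,V_0)=0$ for $k\leq m-2$. Also, $M$ is obtained from $W\cup V_0$ by attaching handles of index $m-1$ and $m$. Hence
\[H_k(W,\partial V_0)\cong H_k(W\cup V_0,V_0)=0\qquad\text{for }k\leq m-3.\]
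So $(W,\partial V_0)$ is $(m-3)$-connected, and likewise $(W,\partial V_1)$. By duality, $H_k(W,\partial V_0)\cong H^{m-k}(W,\partial V_1)=0$ for $k\geq3$, and similarly with the ends exchanged. Thus $W$ is an $h$-cobordism. Since $m\geq6$ and $G$ is free, the $s$-cobordism theorem \cite{rs} shows that $W$ is a product.

Therefore $M$ is obtained by gluing two 1-handlebodies of genus $r$ along their boundaries. The gluing map extends over a handlebody, so $M$ is the double $\#^r(S^1\times S^{m-1})$. By Theorem \ref{T:Main}, or Example \ref{Ex:Sphere} if $r=0$, we have $g(M)=r$.
\end{proof}

The hypothesis on the genus is sharp, since $g(S^2\times S^{m-2})=m-2$.

We end with two cases in which we do not know whether (\ref{E:Bound}) is an equality. For tori, Vandermonde's identity turns the bound into $g(T^m)\geq\binom{2m-3}{m-1}$. The values for $m=3,4$ are 3 and 10, and both are attained by the decompositions in \cite{k}.

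\begin{question}
Is $g(T^m)=\binom{2m-3}{m-1}$ for every $m\geq3$?
\end{question}

\begin{question}
Is the bound $g(\mathbb{CP}^r)\geq4^{r-2}$, given by (\ref{E:Bound}), an equality for every $r\geq2$?
\end{question}

\end{document}
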